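\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ug}{\textsc{Unique Games}}
\newcommand{\sug}{\textsc{Strong Unique Games}}
\newcommand{\oct}{\textsc{Odd Cycle Transversal}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\opt}{opt}

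\title{Simple Algorithms and a Short Hardness Proof for\\ Strong Unique Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \sug\ one must delete as few vertices as possible from a unique game so that all remaining constraints can be satisfied. Consider instances with $n$ vertices, $k$ labels and maximum degree $d$ in which deleting an $\eps$ fraction of the vertices suffices. Ghoshal and Louis gave algorithms that delete an $\tilde O(k^2)\eps\sqrt{\log n}$ or an $\tilde O(k^2)\sqrt{\eps\log d}$ fraction. They also showed that beating $\Omega(\sqrt{\eps\log d\log k})$ is Unique Games hard.

We give short proofs of these theorems. Both algorithms follow from one rounding lemma, in which each vertex repeatedly splits its list of candidate labels and keeps the smaller part. This needs no hypergraphs or orthogonal separators, and improves the bounds to $O(k^2\eps\sqrt{\log n})$ and $O(k^{3/2}\sqrt{\eps\log d})$. The hardness follows from a subcube test, the two-function Majority is Stablest theorem, and one expander replacement step. The reduction is deterministic and works for every $d$ above an absolute constant.
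\end{abstract}

\section{Introduction}

We begin with the two problems that this paper concerns.

\begin{problem}[\ug]
An instance $\cG=(V,E,[k],\{\pi_{uv}\})$ is a graph with a bijection $\pi_{uv}=\pi_{vu}^{-1}$ of $[k]$ on each edge $uv$. A labeling $\sigma:V\to[k]$ satisfies the edge if $\pi_{uv}(\sigma(u))=\sigma(v)$. The value $\val(\cG)$ is the largest fraction of edges satisfied by one labeling.
\end{problem}

\begin{conjecture}[Unique Games Conjecture \cite{Kho02}]\label{conj:ug}
For all sufficiently small $\eps_c,\eps_s>0$ there is an $R$ such that it is NP-hard to distinguish $\val(\cG)\ge1-\eps_c$ from $\val(\cG)\le\eps_s$, for instances with alphabet $[R]$ on regular graphs.
\end{conjecture}

\begin{problem}[\sug]
Call $S\subseteq V$ \emph{satisfiable} if some labeling satisfies every edge with both ends in $S$. The goal is to find a largest satisfiable set $S$. We write $\cV(\cG)=|S|/n$, where $n=|V|$.
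\end{problem}

Graphs have no loops. They may have parallel edges, as do the hard instances in \cite{GL21}, and these count towards the degree. Logarithms are natural, and $n,k,d\ge2$.

Ghoshal and Louis \cite{GL21} proved the general upper and lower bounds for \sug. Their algorithms go through small-set expansion in hypergraphs, and their lower bound goes through a chain of intermediate problems. We give direct proofs of both.

\subsection{Our results}

The algorithms below are randomized, run in polynomial time, and succeed with high probability.

\begin{theorem}\label{thm:n}
Given an instance with $\cV(\cG)=1-\eps$, one can find a satisfiable set $S$ with $|S|/n\ge1-O(k^2\eps\sqrt{\log n})$.
\end{theorem}

\begin{theorem}\label{thm:d}
Given an instance with $\cV(\cG)=1-\eps$ and maximum degree $d$, one can find a satisfiable set $S$ with $|S|/n\ge1-O(k^{3/2}\sqrt{\eps\log d})$.
\end{theorem}

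Both bounds appear in \cite{GL21} with the factor $\tilde O(k^2)=k^2\,\mathrm{polylog}(k)$. That paper also refines $\log n$ to $\log(d\eps n)$. Appendix~\ref{app:net} recovers the refinement, without the dependence on $d$.

\begin{theorem}\label{thm:opt}
Given an instance with $\cV(\cG)=1-\eps<1$, one can find a satisfiable set $S$ with $|S|/n\ge1-O(k^2\eps\sqrt{\log(k\eps n)})$.
\end{theorem}

On the hardness side we prove the following.

\begin{theorem}\label{thm:hard}
Assume Conjecture~\ref{conj:ug}. There are absolute constants $c>0$ and $d_0$ such that for all $\eps\in(0,1)$, $k\ge2$ and $d\ge d_0$, it is NP-hard to distinguish the following cases. The instance has alphabet $\Z_k$, constraints of the form $\sigma(u)-\sigma(v)=a$, and maximum degree at most $d$.
\begin{itemize}
\item \textbf{YES:} $\cV(\cG)\ge1-\eps$.
\item \textbf{NO:} $\cV(\cG)<\max\big(1-c\sqrt{\eps\log d\log k},\ 0.01\big)$.
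\end{itemize}
\end{theorem}

The reduction in \cite{GL21} is randomized and requires $d\ge C\eps^{-2}\log k$. The NO case is printed there with a minimum. Since its first term is negative for large $k$, we read it as a maximum. Theorem~\ref{thm:hard} covers both the range of small $\eps\log d\log k$, for which the proof in \cite{GL21} is written, and the range in which the soundness is $0.01$.

\subsubsection*{Odd cycle transversal}

Let $\opt$ be the least fraction of vertices whose removal makes a graph bipartite. The case $k=2$ gives the results of \cite{GL21} on this problem.

\begin{corollary}\label{cor:oct}
In graphs of maximum degree $d$, one can efficiently find an odd cycle transversal containing an $O(\sqrt{\opt\cdot\log d})$ fraction of the vertices. Under Conjecture~\ref{conj:ug}, for $\eps\in(0,1)$ and $d>d_0$, it is NP-hard to distinguish $\opt\le\eps$ from $\opt\ge\min(c'\sqrt{\eps\log d},0.49)$, where $c'>0$ is an absolute constant.
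\end{corollary}

\subsection{Related Work}

\paragraph{Unique Games.}
The edge-deletion counterparts of Theorems~\ref{thm:d} and~\ref{thm:n} are due to \cite{CMM06a} and \cite{CMM06b}. We use their vectors for vertex--label pairs. A proof of Conjecture~\ref{conj:ug} has recently been announced \cite{OAI26}; we keep the conjecture as a hypothesis.

\paragraph{Vertex expansion.}
The algorithms of \cite{GL21} use the hypergraph orthogonal separators of Louis and Makarychev \cite{LM16}. Those are assembled from random thresholds on vector lengths, on distances to a random set, and on Gaussian projections. We apply such thresholds directly. Bounding the squared length of an edge by the costs of its two ends goes back to \cite{Roc05}; see also \cite{KLT22}. Our use of Gaussian maxima follows \cite{LRV13}. The use of a net in Theorem~\ref{thm:opt} comes from \cite{FHL08}, by way of \cite{GL21}.

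\paragraph{Hardness of approximation.}
Subcube tests were used for vertex deletion problems by Bansal and Khot \cite{BK09} and Svensson \cite{Sve13}. Like \cite{GL21}, we analyze a many-query equality test and make its outcomes the vertices of the final instance, in the manner of \cite{FGLSS96,KR08}. Replacing consistency checks by expanders is an idea of \cite{PY91}; see also \cite{Tre01}. The decoding of influences is that of \cite{KKMO07}.

\paragraph{Partial problems.}
An $O(\sqrt{\log n})$-approximation for \oct\ appears in \cite{ACMM05}. Later work on \sug\ treats instances of low threshold rank \cite{GL22}. We know of no other proof of the general bounds of \cite{GL21}.

\section{Overview}

\subsection{Approximation algorithms for \sug}

Our relaxation gives each vertex $u$ a cost $z_u$ and an orthogonal family of label vectors. We label \emph{every} vertex, and then delete the costlier end of each violated edge. The output is therefore satisfiable by construction. Moreover, $u$ only has to agree with its cheaper neighbors, whose vectors are within squared distance $2z_u$ of its own.

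To choose labels, all vertices split their candidate lists by a common random cut and keep the smaller part. Two neighbors make the same choice unless the cut separates a candidate from its partner across the edge. The lists shrink geometrically, so a vertex runs this risk only $O(k)$ times in expectation. The two algorithms differ only in the cut.

\subsection{Hardness of approximating \sug}

The test reads $t$ points of a random subcube and checks that the answers are equal. A dictator fails only if its coordinate is free in the subcube, however large $t$ is. Given the subcube, the answers are independent, so the acceptance probability is a $t$-th moment. An elementary inequality turns a bound on this moment into a question about just two functions. To bound the degree, we compare two queries to the same position only if they are close in an expander.

\paragraph{Comparison with \cite{GL21}.}
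Part~I needs no reduction to vertex expansion, no hypergraph, no separator construction, and no invariant about the boundary of the labeled set. In Part~II, subcubes replace the Markov chain gadget and its spectral analysis, and the two-function theorem replaces the many-function Gaussian inequality of \cite{IM12}. One lemma on expanders replaces uniformization, the bipartite intermediate problem, subsampling and pruning.

Besides textbook facts and the existence of expanders, we cite two general theorems. Theorem~\ref{thm:aln} is needed only for Theorems~\ref{thm:n} and~\ref{thm:opt}, and it also underlies the separators used in \cite{GL21}. Theorem~\ref{thm:mossel} takes the place of the invariance principle and the isoperimetric theorem cited there.

\part{Approximation Algorithms}

\section{Preliminaries}

Write $D(x,y)=\|x-y\|^2$ and $D(x,Z)=\min_{y\in Z}D(x,y)$. We use the following form of the structure theorem of \cite{ARV09}.

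\begin{theorem}[{\cite[Theorem 3.1]{ALN08}}]\label{thm:aln}
There are constants $C,p>0$ with the following property. Let $Y$ be a set of at most $N$ vectors, $N\ge2$, on which $D$ satisfies the triangle inequality, and let $\Delta>0$. One can sample in polynomial time a nonempty set $Z\subseteq Y$ such that for all $x,y\in Y$ with $D(x,y)\ge\Delta$,
\[
\Pr\Big[x\in Z\text{ and }D(y,Z)\ge\frac{\Delta}{C\sqrt{\log N}}\Big]\ge p.
\]
\end{theorem}

The sampling procedure is described in \cite[Section 3]{ALN08} and is also used in \cite{CMM06b,LM16}.

A fully satisfiable instance is solved by trying the $k$ labels of one vertex in each component and propagating. We therefore assume $\eps n\ge1$. It is enough to bound the expected running time and the expected number of deleted vertices: by Markov's inequality, we may then take the best of $n$ truncated runs.

\section{Approximation Algorithm for \sug}

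We solve the following semidefinite program. It has a vector $u_i$ for each $u\in V$ and $i\in[k]$, and a number $z_u\ge0$ for each $u\in V$. Let $\cX$ consist of these vectors and the origin.
\begin{align*}
\text{minimize}\quad&\textstyle\sum_u z_u\\
\text{subject to}\quad&\textstyle\sum_i\|u_i\|^2=1,\quad\langle u_i,u_j\rangle=0&&\text{for all $u$ and $i\ne j$},\\
&D(u_i,v_{\pi_{uv}(i)})\le z_u+z_v&&\text{for all edges $uv$ and all $i$},\\
&D(x,y)\le D(x,x')+D(x',y)&&\text{for all $x,x',y\in\cX$}.
\end{align*}
Take an optimal set $S$, extend its labeling $\sigma$ arbitrarily to $V$, and put $u_i=\one[\sigma(u)=i]$ and $z_u=\one[u\notin S]$. This solution is feasible, so the optimum satisfies $\sum_uz_u\le\eps n$.

\subsection{Rounding the SDP solution}

Call $u_i$ \emph{heavy} if $\|u_i\|^2\ge1/(2k)$. A \emph{partner} of $u_i$ is a vector $v_{\pi_{uv}(i)}$, where $uv$ is an edge with $z_v\le z_u$. Every partner $y$ of $u_i$ satisfies
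\begin{equation}\label{eq:partner}
D(u_i,y)\le2z_u.
\end{equation}

\begin{definition}
A random function $f:\cX\to\mathbb R$ is a \emph{$p$-splitter} if
\[
\Pr[f(u_i)\le0\text{ and }f(u_j)\ge1]\ge p
\]
whenever $i\ne j$ and $u_i,u_j$ are heavy. Its \emph{width} at $u$ is
\[
W_u=\max_i\ \E\Big[\max_{y\text{ partner of }u_i}|f(u_i)-f(y)|\Big],
\]
where an empty maximum is $0$.
\end{definition}

\begin{mdframed}
\textbf{Algorithm 1.} The input is an SDP solution and a $p$-splitter.
\begin{enumerate}
\item Choose $\theta_0$ uniformly in $[\frac1{2k},\frac1k]$. Give each vertex $u$ the list $L_u=\{i:\|u_i\|^2\ge\theta_0\}$.
\item While some list has more than one element, perform the following \emph{round}. Sample a fresh $f$ and a uniform $\theta\in(0,1)$. Split every list $L_u$ into $\{i\in L_u:f(u_i)\le\theta\}$ and $\{i\in L_u:f(u_i)>\theta\}$. If both parts are nonempty, replace $L_u$ by the smaller one, taking the first in case of a tie.
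\item Label each $u$ by the element of $L_u$. For each violated edge, delete an endpoint whose cost $z$ is at least that of the other. Output the remaining vertices.
\end{enumerate}
\end{mdframed}

Since $\sum_i\|u_i\|^2=1$, the lists start nonempty, and they stay nonempty. They contain only heavy labels. By Step 3, the output is satisfiable.

\begin{lemma}[Rounding lemma]\label{lem:round}
Algorithm 1 performs at most $2nk/p$ rounds in expectation, and for every vertex $u$,
\[
\Pr[u\text{ is deleted}]\le8k^2z_u+4kW_u/p.
\]
\end{lemma}

\begin{proof}
Fix $u$. In each round that starts with $|L_u|\ge2$, call the elements of $L_u$ \emph{active}. Whatever happened earlier, such a round splits $L_u$ with probability at least $p$, as we see by considering any two of its elements. A split at least halves the list. Hence
\begin{equation}\label{eq:active}
\E\Big[\sum_{\text{rounds}}\#\{\text{active labels of }u\}\Big]\le\frac1p\Big(k+\frac k2+\frac k4+\cdots\Big)=\frac{2k}p.
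\end{equation}
Summing over $u$ bounds the number of rounds.

Say that $u$ is \emph{unlucky} if the threshold in Step 1 separates some $u_i$ from one of its partners, or if the threshold in some round separates an active $u_i$ from one of its partners. Suppose $u$ is not unlucky, and let $uv$ be an edge with $z_v\le z_u$. Then $L_v=\pi_{uv}(L_u)$ after Step 1. Every round preserves this identity: either both lists are singletons, or they are split in corresponding ways and the same rule is applied to both. So $uv$ ends up satisfied. Thus only unlucky vertices are deleted.

By \eqref{eq:partner} and the triangle inequality with the origin, every partner of $u_i$ has squared length within $2z_u$ of $\|u_i\|^2$. Step 1 can therefore separate $u_i$ from a partner only if $\theta_0$ lies in an interval of length $4z_u$. This has probability at most $8kz_u$ for each of the $k$ labels.

A round can separate $u_i$ from a partner only if $|\theta-f(u_i)|\le\max_y|f(u_i)-f(y)|$, where $y$ ranges over the partners. Conditioned on all earlier steps, this has probability at most $2W_u$. A union bound over the active labels, using \eqref{eq:active}, gives $4kW_u/p$.
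\end{proof}

\subsection{Proof of Theorem~\ref{thm:n}}

Two heavy vectors of one vertex are orthogonal, so they are at $D$-distance at least $1/k$. Apply Theorem~\ref{thm:aln} to $\cX$ with $\Delta=1/k$, and put
\[
f(x)=Ck\sqrt{\log(nk+1)}\cdot D(x,Z).
\]
This is a $p$-splitter. By the triangle inequality and \eqref{eq:partner}, its width is $W_u\le2Ck\sqrt{\log(nk+1)}\,z_u$. By Lemma~\ref{lem:round}, the expected number of deleted vertices is $O(k^2\sqrt{\log(nk)})\cdot\eps n$. If $k\le n$, this is the claimed bound. If $k>n$, then $k^2\eps>1$ and there is nothing to prove.\qed

\section{Proof of Theorem~\ref{thm:d}}

Let $f(x)=\sqrt{2k}\,\langle g,x\rangle$ for a standard Gaussian vector $g$. On two heavy vectors of one vertex, $f$ takes independent centered Gaussian values of variance at least $1$. So $f$ is a $p$-splitter with $p=\frac12\Pr[N(0,1)\ge1]$.

The vector $u_i$ has at most $d$ partners $y$. By \eqref{eq:partner}, each $f(u_i)-f(y)$ is a centered Gaussian of variance at most $4kz_u$. The standard bound on the expected maximum of Gaussians gives $W_u\le\sqrt{8kz_u\log(2d)}$. By Lemma~\ref{lem:round} and Cauchy--Schwarz, the expected fraction of deleted vertices is at most
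\[
8k^2\eps+O\big(k^{3/2}\sqrt{\eps\log d}\big).
\]
If $k^2\eps\le1$, the first term is at most $8k\sqrt\eps$ and is absorbed by the second. Otherwise there is nothing to prove.\qed

\part{Hardness of Approximation}

\section{Preliminaries}

For $g:\Z_k^R\to[0,1]$, the \emph{influence} of coordinate $i$ is $\Inf_i(g)=\E[\operatorname{Var}_{y_i}g(y)]$, under the uniform distribution. It is at most $1$ and is convex in $g$. Let $T_\eta g(y)$ be the expected value of $g$ after each coordinate of $y$ is independently resampled with probability $\eta$. Then $\sum_i\Inf_i(T_\eta g)\le1/\eta$. See \cite{OD14} for these facts.

The \emph{maximal correlation} of two random variables is the largest correlation between a real function of one and a real function of the other. We use the two-function form of the Majority is Stablest theorem of \cite{MOO10}.

\begin{theorem}[{\cite[Theorem 1.14 and Proposition 1.15]{Mos10}}]\label{thm:mossel}
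Fix a joint distribution of two finite-valued random variables with maximal correlation $\rho<1$, and fix $\delta>0$. There is $\tau>0$ such that the following holds for every $R$. Let $(x,y)$ consist of $R$ independent copies of the pair. If $h(x)$ and $g(y)$ take values in $[0,1]$ and all influences of $g$ are at most $\tau$, then
\[
\E[h(x)g(y)]\ge\Pr[X\ge a,\ Y\le b]-\delta.
\]
Here $X,Y$ are standard Gaussians with correlation $\rho$, and $a,b$ are defined by $\Pr[X\ge a]=\E h$ and $\Pr[Y\le b]=\E g$.
\end{theorem}

A \emph{random $\alpha$-subcube} is a string $x\in(\Z_k\cup\{*\})^R$ whose coordinates are independently $*$ with probability $\alpha$ and otherwise uniform in $\Z_k$. A \emph{random point} $y$ of $x$ is obtained by filling the stars uniformly and independently. Thus $y$ is uniform in $\Z_k^R$. If $\phi$ has mean zero, then $\E[\phi(y_i)\mid x_i]$ equals $0$ for $x_i=*$ and $\phi(x_i)$ otherwise. Hence $x_i$ and $y_i$ have maximal correlation $\sqrt{1-\alpha}$.

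\begin{fact}[see {\cite[Lemma 2.1]{Din07}}]\label{fact:exp}
There are constants $\Delta\ge2$ and $\kappa>0$ such that, for every $m$, one can construct in time $\mathrm{poly}(m)$ a graph on $m$ vertices with degrees at most $\Delta$ in which every set $A$ with $|A|\le m/2$ has at least $\kappa|A|$ neighbors outside $A$.
\end{fact}

\section{Hardness of a $t$-query Equality Test}

\subsection{The Reduction}

Let $\cG_0=(V,E,[R],\{\pi_{wv}\})$ be an instance from Conjecture~\ref{conj:ug}. A \emph{proof} assigns an element of $\Z_k$ to each \emph{cell} $(w,y)$, where $w\in V$, $y\in\Z_k^R$ and $y_1=0$. It defines functions $f_w:\Z_k^R\to\Z_k$ by folding: $f_w(y)$ is the content of the cell $(w,y-y_1\one)$ plus the \emph{shift} $y_1$. Thus $f_w(y+a\one)=f_w(y)+a$. For a permutation $\pi$ of $[R]$, write $(y\circ\pi)_i=y_{\pi(i)}$.

\begin{mdframed}
\textbf{Test.}
\begin{enumerate}
\item Choose a uniform $v\in V$ and a random $\alpha$-subcube $x$.
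\item Independently for $j=1,\dots,t$, choose a random neighbor $w_j$ of $v$ and a random point of $x$. Resample each coordinate of the point with probability $\eta$, and call the result $y^j$.
\item Accept if the $t$ values $f_{w_j}(y^j\circ\pi_{w_jv})$ are equal.
\end{enumerate}
\end{mdframed}

\paragraph{Parameters of the reduction.}
Given $\eps$, $k$ and an integer $t\ge t_0$, where $t_0$ is the absolute constant of Lemma~\ref{lem:moment} below, put
\[
\alpha=\frac1{\lceil2/\eps\rceil},\quad
\eta=\frac1{\lceil8t/\eps\rceil},\quad
\xi=\tfrac12\sqrt{\alpha\log k\log t},\quad
B=1-e^{-\xi},\quad
\delta=\min\Big(\frac\eps4,\frac B{1000}\Big).
\]
Note that $\eps/3\le\alpha\le\eps/2$. Take $\tau$ from Lemma~\ref{lem:moment}, and apply Conjecture~\ref{conj:ug} with $\eps_c\le\eps/(8t)$ and $\eps_s\le\delta\tau^2\eta/16$.

\subsection{Completeness}

\begin{lemma}\label{lem:comp}
If $\val(\cG_0)\ge1-\eps_c$, then some proof is rejected with probability at most $3\eps/4$.
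\end{lemma}

\begin{proof}
Let $\sigma$ be an optimal labeling, and take $f_w(y)=y_{\sigma(w)}$, which is folded. All answers equal $x_{\sigma(v)}$ unless some edge $vw_j$ is violated, or $x_{\sigma(v)}=*$, or coordinate $\sigma(v)$ of some point is resampled. By regularity, each $vw_j$ is a uniform edge. So these events have total probability at most $t\eps_c+\alpha+t\eta\le3\eps/4$.
\end{proof}

\subsection{Soundness}

The following lemma is the analytic part of the argument. We prove it in Section~\ref{sec:moment}.

\begin{lemma}\label{lem:moment}
There is an absolute constant $t_0$ such that for $t\ge t_0$ there is $\tau=\tau(\alpha,k,t,\delta)>0$ with the following property. Let $g:\Z_k^R\to[0,1]$ have mean $1/k$ and all influences at most $\tau$. Let $F(x)$ be the average of $g$ over the subcube $x$. Then, for a random $\alpha$-subcube $x$,
\[
1-k\E[F(x)^t]\ge0.999B-\delta.
\]
\end{lemma}

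\begin{lemma}\label{lem:sound}
If $\val(\cG_0)\le\eps_s$, then every proof is rejected with probability at least $0.997B$.
\end{lemma}

\begin{proof}
Put $\phi_w=T_\eta\one[f_w=0]$ and $g_v(y)=\E_{w\sim v}\phi_w(y\circ\pi_{wv})$. Let $F_v(x)$ be the average of $g_v$ over $x$. By folding, $g_v$ has mean $1/k$. Given $v$ and $x$, the answers are independent, and each is $0$ with probability $F_v(x)$. Adding $a$ to all non-star coordinates of $x$ preserves its distribution and shifts the distribution of the answers by $a$. So, given $v$, the test accepts with probability $k\E[F_v(x)^t]$.

Suppose a $\beta$ fraction of the vertices $v$ have a coordinate $i_v$ with $\Inf_{i_v}(g_v)>\tau$. Let $I_w=\{i:\Inf_i(\phi_w)\ge\tau/2\}$, so that $|I_w|\le2/(\tau\eta)$. For each such $v$, convexity gives $\E_{w\sim v}\Inf_{\pi_{vw}(i_v)}(\phi_w)>\tau$. Hence $\pi_{vw}(i_v)\in I_w$ for at least a $\tau/2$ fraction of its neighbors $w$.

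Let each vertex $v$ independently toss a fair coin and take as its label either $i_v$ or a random element of $I_v$; if the chosen option is unavailable, it takes any label. The expected fraction of satisfied edges is at least $\beta\cdot\frac\tau2\cdot\frac14\cdot\frac{\tau\eta}2$. Since this is at most $\eps_s$, we get $\beta\le\delta$.

Lemma~\ref{lem:moment} applies to all other vertices. The rejection probability is therefore at least $0.999B-2\delta\ge0.997B$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:moment}}\label{sec:moment}

Let $\mu=\E F^t$, and let $y$ be a random point of $x$. Since $0\le F\le1$,
\[
(t-1)F^t(1-F)\le\sum_{j=1}^{t-1}F^j(1-F)=F-F^t.
\]
Take expectations, and apply Theorem~\ref{thm:mossel} to $F^t$ and $1-g$ with error $\delta/(kt)$. This fixes $\tau$ and gives
\begin{equation}\label{eq:leak}
\frac{1/k-\mu}{t-1}\ \ge\ \E\big[F(x)^t(1-g(y))\big]\ \ge\ \Pr[X\ge a,\ Y\le b]-\frac\delta{kt}.
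\end{equation}
Here $Y=\sqrt{1-\alpha}\,X+\sqrt\alpha\,X'$ for independent standard Gaussians $X,X'$. The thresholds satisfy $\Pr[X\ge a]=\mu$ and $\Pr[X\ge b]=1/k$, so $b\ge0$.

Let $s=\sqrt{\alpha\log t}$ and $q=\Pr[X'\le-\sqrt{\log t}]$. If $X\le b+s$ and $X'\le-\sqrt{\log t}$, then $Y\le b$. Therefore
\begin{equation}\label{eq:strip}
\Pr[X\ge a,\ Y\le b]\ \ge\ q\Pr[a\le X\le b+s]\ \ge\ q\big(\mu-\Pr[X\ge b+s]\big).
\end{equation}

To bound the last tail, let $\psi(r)=-\log\Pr[X\ge r]$. This function is convex, with $\psi'(r)\ge r$ and $\psi'(0)=\sqrt{2/\pi}$. Hence
\[
\log k=\psi(b)\le\log2+b\,\psi'(b)\le\log2+\psi'(b)^2\le4\psi'(b)^2.
\]
It follows that $\psi(b+s)\ge\psi(b)+s\psi'(b)\ge\log k+\xi$. In other words, $\Pr[X\ge b+s]\le(1-B)/k$.

Substitute this and \eqref{eq:strip} into \eqref{eq:leak}, and multiply by $k(t-1)$. With $Q=(t-1)q$, we obtain
\[
1-k\mu\ge Q\big(B-(1-k\mu)\big)-\delta,
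\qquad\text{and so}\qquad
1-k\mu\ge\frac Q{1+Q}B-\delta.
\]
Finally, $Q$ depends only on $t$, and $Q=t^{1/2-o(1)}$. Thus $Q\ge999$ for all $t$ above an absolute constant $t_0$.\qed

\section{From the Test to \sug}

\subsection{Voting on an expander}

\begin{lemma}\label{lem:vote}
For all $t\ge2$ and $m$, one can construct in polynomial time a graph $H_m$ on $m$ vertices, of maximum degree $t^{O(1)}$, with the following property. Suppose $b$ vertices are blank, the others are colored, and no edge joins two different colors. Then all color classes but one together contain at most $b/(1000t)$ vertices.
\end{lemma}

\begin{proof}
Choose $\ell=O(\log t)$ with $(1+\kappa)^\ell\ge1000t+1$. Join two distinct vertices in $H_m$ if they are within distance $2\ell$ in the graph of Fact~\ref{fact:exp}. The degrees are at most $\Delta^{2\ell+1}=t^{O(1)}$.

In the expander, the radius-$\ell$ neighborhoods of the color classes are pairwise disjoint. So each consists of its own class and blank vertices, and at most one has more than $m/2$ vertices. Each of the others has grown by a factor of at least $1+\kappa$ in each of $\ell$ steps. It therefore contains at least $1000t$ blank vertices for each colored one.
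\end{proof}

\subsection{The instance}

Since $1/\alpha$ and $1/\eta$ are integers and $\cG_0$ is regular, the test can be run on a uniform sample from a set of polynomially many \emph{outcomes}. Let $\Omega$ be the set of outcomes whose $t$ queries read distinct cells.

Almost all outcomes lie in $\Omega$. Indeed, given $v$, $x$, $w_j$ and the other queries, $y^j$ takes any fixed value with probability at most $(1-\eta/2)^R$, and at most $k$ values lead to any one cell. So an outcome lies outside $\Omega$ with probability at most $t^2k(1-\eta/2)^R$. We may assume that this is at most $\delta$, because replacing $[R]$ by $[R]\times[M]$ and each $\pi$ by $\pi\times\mathrm{id}$ does not change $\val(\cG_0)$. Restricting the test to $\Omega$ then changes each rejection probability by at most $\delta$.

The instance $\cG$ has vertex set $\Omega$ and alphabet $\Z_k$. If an outcome $\omega$ has label $\sigma(\omega)$ and reads a cell with shift $s$, we say that it \emph{votes} for the value $\sigma(\omega)-s$ at that cell. For each cell, place the graph of Lemma~\ref{lem:vote} on the outcomes that read it. Each edge of this graph requires its two ends to cast the same vote at that cell.

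These constraints have the form $\sigma(\omega)-\sigma(\omega')=s-s'$. Each outcome reads $t$ cells, so the maximum degree is at most $t^{C_0}$ for an absolute constant $C_0$.

\begin{lemma}\label{lem:transfer}
Let $\gamma=1-\cV(\cG)$, and let $r$ be the least fraction of $\Omega$ on which a proof is rejected. Then $\gamma\le r\le1.001\gamma$.
\end{lemma}

\begin{proof}
Given a proof, keep the accepting outcomes and label each by its common answer. Every vote then equals the content of its cell, so the kept set is satisfiable. Thus $\gamma\le r$.

Conversely, take an optimal satisfiable set and its labeling. At each cell, color the kept outcomes by their votes, and leave the deleted outcomes blank. Write into the cell the one exceptional color of Lemma~\ref{lem:vote}, or any value if there are no votes. Over all cells there are $t\gamma|\Omega|$ blanks. Hence at most $\gamma|\Omega|/1000$ votes differ from the content of their cell. A kept outcome with no such vote receives the answer $\sigma(\omega)$ to all of its queries, and accepts. Thus $r\le1.001\gamma$.
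\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

Take $t=\lfloor d^{1/C_0}\rfloor$, and choose $d_0$ so that $t\ge t_0$. Then $\cG$ has maximum degree at most $d$, and $\xi=\Omega(\sqrt{\eps\log d\log k})$.

In the YES case, Lemmas~\ref{lem:comp} and~\ref{lem:transfer} give $\gamma\le3\eps/4+\delta\le\eps$. In the NO case, Lemmas~\ref{lem:sound} and~\ref{lem:transfer} give
\[
\gamma\ge\frac{0.997B-\delta}{1.001}>0.995\,(1-e^{-\xi}).
\]
If $\xi\ge\log200$, the right side exceeds $0.99$. Otherwise it is at least $\xi/6$, by concavity. Hence $\cV(\cG)<\max(1-\xi/6,\,0.01)$.\qed

\section{The \oct\ problem}

\begin{proof}[Proof of Corollary~\ref{cor:oct}]
For the algorithm, apply Theorem~\ref{thm:d} with $k=2$ and the constraint $\sigma(u)\ne\sigma(v)$ on every edge.

For the hardness we use the doubling construction of \cite{GL21}. Take $\cG$ from Theorem~\ref{thm:hard} with $k=2$ and degree at most $d-1$. For each vertex $u$ create two adjacent vertices $(u,0)$ and $(u,1)$. Join $(u,a)$ to $(v,b)$ if the labels $a,b$ violate a constraint on $uv$. The degrees are at most $d$.

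If $\sigma$ satisfies $S$, then coloring $(u,a)$ by $a-\sigma(u)$ shows that $S\times\Z_2$ induces a bipartite graph. Conversely, given an odd cycle transversal, keep each $u$ whose two copies both survive, and label it by its copy on the first side of the bipartition. That side is an independent set, so no constraint among the kept vertices is violated. Hence $(1-\cV(\cG))/2\le\opt\le1-\cV(\cG)$, and the claim follows.
\end{proof}

\appendix
\part{Appendix}

\section{Proof of Theorem~\ref{thm:opt}}\label{app:net}

We apply Theorem~\ref{thm:aln} to a net rather than to all the vectors. Let $s=\max(1,\sum_uz_u)\le\eps n$, $\lambda=\sqrt{\log(ks)}$ and $\rho=c_1/(k\lambda)$, for a small absolute constant $c_1\le1/5$. Note that $\rho\le1/(4k)$. First delete the at most $8s/\rho=O(ks\lambda)$ vertices with $z_u>\rho/8$. We round each connected component of the remaining graph separately.

\paragraph{A small net.}
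Fix a component. Its \emph{label extended graph} has a node $u_i$ for each vertex--label pair, and joins $u_i$ to $v_{\pi_{uv}(i)}$ for each edge $uv$. Its edges have $D$-length at most $z_u+z_v\le\rho/4$. It has at most $k$ components, since each of them contains a label of any fixed vertex. Give the node $u_i$ weight $z_u$, so that the total weight is at most $ks$.

Let $Y$ be a maximal set of nodes with pairwise $D$-distances greater than $\rho$. The balls of radius $\rho/2$ around the points of $Y$ are disjoint. All but at most $k$ of these points start a simple path that leads to another point of $Y$. The part of the path before it first leaves the ball has length more than $\rho/4$, so its nodes have total weight at least $\rho/8$. Hence
\[
|Y|\le N:=k+8ks/\rho,\qquad\text{where}\qquad\log N=O\big(\lambda^2\log(1/c_1)\big).
\]

\paragraph{The splitter.}
Apply Theorem~\ref{thm:aln} to $Y$ with $\Delta=1/(2k)$. For small enough $c_1$, the resulting separation $\Delta/(C\sqrt{\log N})$ is at least $3\rho$. Two heavy vectors $u_i,u_j$ lie within distance $\rho$ of two points of $Y$, and these are at distance at least $1/k-2\rho\ge\Delta$ from each other. So, with probability at least $p$, we have $D(u_i,Z)\le\rho$ and $D(u_j,Z)\ge2\rho$.

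Thus $f(x)=D(x,Z)/\rho-1$ is a $p$-splitter for this component, of width $W_u\le2z_u/\rho$. By Lemma~\ref{lem:round}, the expected number of vertices deleted over all components is $O(k^2s+ks/\rho)=O(k^2s\lambda)$. Since $s\le\eps n$, the theorem follows.\qed

\end{document}
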